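\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\begin{document}

\begin{titlepage}
\begin{center}
{\huge\bfseries Deriving the window function for the\\[2mm] mass fraction of primordial black holes}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We use the Einstein equations to find which Fourier modes of the curvature perturbation determine the mass fraction of primordial black holes (PBHs) formed during radiation domination. Young, Byrnes and Sasaki showed that super-horizon modes are damped by $k^{2}$, but the treatment of sub-horizon modes has remained a choice, and for broad spectra different choices give very different answers. Assuming the standard picture of critical collapse, we find that the collapse threshold responds to the linear density contrast through a window which vanishes outside a sound horizon $r_{s}$, and goes to zero there as $(r_{s}-r)^{q}$. The exponent does not depend on the profile. We obtain it in closed form from two known constants of the Evans--Coleman solution, finding $q\simeq3.65$. For rare Gaussian perturbations this window gives the leading exponential term in the mass fraction, and the effect of sub-horizon power on that term falls as $k^{-7.29}$. Neither the usual window functions nor the criteria based on the compaction function have this behaviour. We also give a limit on the power spectrum which involves no choice of window.
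\end{titlepage}

\tableofcontents

\section{Introduction}

Primordial black holes (PBHs) can form when a rare, large perturbation re-enters the horizon in the radiation era. Their abundance depends exponentially on the primordial power spectrum, so limits on PBHs become limits on the spectrum at very small scales. This conversion requires a rule for how much each Fourier mode contributes to the collapse of a given region.

Young, Byrnes and Sasaki (YBS) \cite{YBS} supplied the rule for long modes. A mode far outside the horizon is locally unobservable, so the mass fraction $\beta$ should be calculated from the density contrast, which weights such modes by $k^{2}$. They removed the short modes with a Gaussian window function. It was later found that the result depends strongly on this choice \cite{Ando}. Much of the dependence can be absorbed by recalibrating the threshold for each window \cite{Young19,Gow}, but the window remains an input in recent peaks theory and excursion set calculations \cite{Pi,Iizuka}.

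An alternative is to use the compaction function \cite{SS}, with a threshold that depends on its shape \cite{Musco19,EGS}. Its statistics can be calculated without further smoothing \cite{GS}, but short modes are then not damped at all. For a broad spectrum, Fumagalli et al \cite{FGGS} find in this way that most of the PBH mass comes from thin shells, whose thickness is set by the ultraviolet cutoff. Other authors suppress the same modes with a linear transfer function \cite{MDFR}. Simulations suggest that well separated scales decouple \cite{EY}, but do not give a law for the decoupling.

Two recent papers come closest to our approach. Escriv\`a \cite{Escriva26} weighs the Gaussian cost of deforming a profile against the change in its threshold, which he computes numerically for selected deformations. Musco and Riotto \cite{MR} use the fact that the linear gravitational potential is an average over the sound horizon to interpret fits to the threshold. Their acoustic response is calculated on the homogeneous background.

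In this paper we perturb the fully non-linear solution which lies exactly at the threshold. The linear response of this solution defines a window function, and we derive its support and its behaviour at both small and large $k$. The large-$k$ behaviour is universal, because it is controlled by the self-similar end point of critical collapse. To our knowledge it has not been derived before.

In Section 2 we define the window, state our assumptions and the result, and treat the long modes. In Section 3 we derive the behaviour of the short modes. In Section 4 we apply the result to the PBH abundance and compare it with other prescriptions, and we conclude in Section 5.

\section{Formation criteria}

We consider a perfect fluid with $p=\rho/3$ and sound speed $c_{s}=1/\sqrt3$, in units $G=c=1$. The initial data are given by the super-horizon curvature perturbation $\zeta$: as the conformal time $\eta\to0$,
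\begin{equation}
ds^{2}\to a^{2}(\eta)\left(-d\eta^{2}+e^{2\zeta(\mathbf{x})}d\mathbf{x}^{2}\right),\qquad a\propto\eta .
\label{initial}
\end{equation}

A spherical profile which is exactly at the threshold evolves to a singular point at the centre, which we call the critical point. Near this point the flow approaches the self-similar solution of Evans and Coleman (EC) \cite{EC}, as has been confirmed for cosmological initial data \cite{MMP,MM}. We will need two numbers from the analysis of this solution by Koike, Hara and Adachi \cite{KHA,HKA}. It has a single growing mode, which grows as (length scale)$^{-\lambda}$, and at its sonic point the fluid has velocity $V$ relative to observers at fixed areal radius, where
\begin{equation}
\lambda=2.81055,\qquad V=0.112439 .
\label{inputs}
\end{equation}
Non-spherical perturbations decay \cite{Gundlach}.

The ingoing sound ray which arrives at the critical point bounds a region that we call the \emph{sound cone}. This ray starts from the big bang at a finite comoving radius $r_{s}$. We consider any smooth spherical threshold profile $\zeta_{*}$ with the following properties.
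\begin{enumerate}
\item[(i)] Its evolution has no shocks in or near the sound cone. There it converges to the EC solution, together with its derivatives, as a power of the shrinking length scale.
\item[(ii)] For data close to $\zeta_{*}$, the amplitude $T[\zeta]$ of the growing mode is differentiable, and a PBH forms when $T>0$.
\end{enumerate}
This is the standard picture behind the mass scaling $M\propto T^{1/\lambda}$. It rests on numerical evidence, and our results are conditional on it.

For a small change of the initial data we write
\begin{equation}
\delta T=\int d^{3}x\,\mathcal{K}(r)\,\delta\zeta(\mathbf{x}).
\label{kernel}
\end{equation}
The kernel depends only on $r=|\mathbf{x}|$ because the background is spherical. It is therefore enough to study spherical perturbations.

\emph{The sound horizon} -- in spherical symmetry there are no gravitational waves, and signals travel only along sound rays and fluid lines (the equations are given in Section 3.1). Changing $\zeta$ at $r>r_{s}$ leaves the solution in the sound cone unchanged, so the same critical point forms. Hence $\mathcal{K}=0$ for $r>r_{s}$.

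\emph{Super-horizon modes} -- add a constant $\zeta_{0}$ to $\zeta$ and rescale $\eta\to e^{\zeta_{0}}\eta$. The metric (\ref{initial}) is then multiplied by $e^{4\zeta_{0}}$. The equations contain no scale, so the new solution is a rescaled copy of the old one and is still at the threshold. Hence $\int d^{3}x\,\mathcal{K}=0$. By Newton's shell theorem we can write $\mathcal{K}=-\nabla^{2}W$, where $W$ also vanishes for $r>r_{s}$, and
\begin{equation}
\delta T=-\int d^{3}x\,W(r)\,\nabla^{2}\delta\zeta(\mathbf{x}).
\label{window}
\end{equation}
Since the linear density contrast is $\Delta=-\frac49(aH)^{-2}\nabla^{2}\zeta$, the function $W$ is a window function for $\Delta$, defined up to a positive factor. A mode $k$ enters with weight $k^{2}\tilde W(k)$, where the Fourier transform $\tilde W$ is analytic at $k=0$. This is the conclusion of YBS, obtained here on the non-linear background.

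\emph{Sub-horizon modes} -- our main result is that $W$ is smooth for $r<r_{s}$, and that at its edge
\begin{equation}
W(r)\simeq W_{0}\,(r_{s}-r)^{q},\qquad W_{0}\neq0,
\label{edge}
\end{equation}
where
\begin{equation}
q=2+\frac{\lambda-1}{\kappa},\qquad
\kappa=\frac12+\frac{\sqrt{x(1+x)}}{1-x},\qquad x=\frac{V}{c_{s}} .
\label{q}
\end{equation}
Here $\kappa$ is the rate at which sound rays peel away from the cone in the EC solution. The values (\ref{inputs}) give $x=0.19475$, $\kappa=1.0990$ and
\begin{equation}
q=3.647 .
\end{equation}
The radius $r_{s}$, the coefficient $W_{0}$ and the interior shape of $W$ depend on $\zeta_{*}$, but $q$ does not. For comparison, a top-hat window has $q=0$.

\section{Sub-horizon modes}

We will find $\mathcal{K}$ near $r_{s}$ by following a thin shell from the big bang to the critical point, using matched asymptotic expansions in the thickness of the shell.

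\subsection{Sound waves on the collapsing background}

We use the comoving metric of Misner and Sharp \cite{MS},
\begin{equation}
ds^{2}=-N^{2}dt^{2}+B^{2}dr^{2}+R^{2}d\Omega^{2},
\end{equation}
with $D_{t}=N^{-1}\partial_{t}$, $D_{r}=B^{-1}\partial_{r}$, $U=D_{t}R$ and $\Gamma=D_{r}R$. Define
\begin{equation}
y=\tfrac34\ln\rho,\qquad L_{\pm}=D_{t}\pm c_{s}D_{r},\qquad Y=L_{+}y,\qquad J=L_{-}y .
\end{equation}
The operator $L_{-}$ differentiates along ingoing sound rays, and $L_{+}$ along outgoing ones. The Euler equation allows us to set $N=e^{-y/3}$. In the appendix we derive the exact equation
\begin{equation}
L_{-}Y=\frac{Y^{2}}{3}+\left(\frac{2J}{3}+\frac{3U+c_{s}\Gamma}{R}\right)Y+\frac{U-c_{s}\Gamma}{R}J+\frac{6U^{2}}{R^{2}}+8\pi\rho .
\label{riccati}
\end{equation}
The equation for $L_{+}J$ follows by exchanging $Y\leftrightarrow J$ and $c_{s}\to-c_{s}$. The remaining variables $y$, $R$, $B$, $U$ and $\Gamma$ obey ordinary differential equations along the fluid lines, whose right-hand sides are algebraic in these variables, $Y$ and $J$. This gives the causal structure used in Section 2.

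We label each ingoing ray by its starting point, $z=r_{s}-r$ at $\eta=0$, so that the boundary of the cone is $z=0$. Let $\ell\,dz$ be the proper distance between neighbouring rays on a comoving slice. Then (see the appendix)
\begin{equation}
L_{-}\ln\ell=-\frac{Y}{3}-\frac{2J}{3}-\frac{2U}{R}.
\label{spacing}
\end{equation}

Close to the critical point we use the time $\tau=-\ln R$, with $R$ evaluated on the boundary of the cone. On this boundary the EC solution has $\rho\propto R^{-2}$ and $Y,J\propto R^{-1}$, with $U$ and $\Gamma$ constant. Equation (\ref{spacing}) then makes $\ell$ a power of $R$, and we define $\kappa$ by
\begin{equation}
\ell\propto R^{1-\kappa}.
\label{kappadef}
\end{equation}
Equation (\ref{riccati}) becomes a quadratic equation, which we solve in the appendix to obtain the value of $\kappa$ in (\ref{q}). By assumption (i), the corrections to (\ref{spacing}) on the actual background are integrable in $\tau$, so they only affect the constant in (\ref{kappadef}).

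\subsection{Propagation of a thin shell}

Take the linear perturbation $\delta\zeta=f(z/\epsilon)$, where $f$ is supported in $[\frac12,1]$ and $\epsilon\ll r_{s}$. By causality, the perturbation vanishes exactly at $z>\epsilon$. Inside the cone it is confined to the strip $0\le z\le\epsilon$, until the inner edge of the strip reaches the centre.

\emph{Early times} -- for $\eta\ll r_{s}$ the shell is effectively planar, and the background around it is a flat Friedmann universe with comoving coordinate $s=e^{\zeta_{*}(r_{s})}r$. The linear solution on comoving slices is $\delta y_{k}=3[j_{0}(c_{s}k\eta)-\cos(c_{s}k\eta)]\,\delta\zeta_{k}$ \cite{JGM,MR}, or in real space
\begin{equation}
\delta y=\frac{3}{2c_{s}\eta}\int_{s-c_{s}\eta}^{s+c_{s}\eta}\delta\zeta\,ds'-\frac32\left[\delta\zeta(s+c_{s}\eta)+\delta\zeta(s-c_{s}\eta)\right].
\end{equation}
For $\epsilon\ll\eta\ll r_{s}$ the outgoing pulse has left the cone. What remains in the strip is the ingoing pulse
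\begin{equation}
\delta y=-\tfrac32\,\delta\zeta(z)+O(\epsilon/\eta).
\label{launch}
\end{equation}

\emph{Intermediate times} -- let $\theta$ be the sound crossing time of the strip, $\ell\epsilon/c_{s}$, divided by the time scale of the background. Fluid lines and outgoing rays enter the strip through its inner edge, where the perturbation is zero. Every perturbed variable except $\delta Y$ is obtained by integrating along one of these curves, with a source that contains $\delta Y$ but not its derivatives. In units of the background time scale, these variables are therefore smaller than $\delta Y$ by a factor $O(\theta)$. This includes $\delta N/N$ and $\delta B/B$, which perturb the operator $L_{-}$.

Up to relative corrections $O(\theta)$, the linearisation of (\ref{riccati}) is then
\begin{equation}
L_{-}\delta Y=\left(\frac{2Y}{3}+\frac{2J}{3}+\frac{3U+c_{s}\Gamma}{R}\right)\delta Y
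=-\delta Y\;L_{-}\ln\left(\ell^{2}R\sqrt{\rho}\right).
\label{transport}
\end{equation}
The second equality uses (\ref{spacing}), $L_{-}R=U-c_{s}\Gamma$ and $L_{-}\ln\sqrt\rho=2J/3$. To the same accuracy $\delta Y=-(2c_{s}/\ell)\,\partial_{z}\delta y$, so $\ell R\sqrt\rho\,\delta y$ is constant along each ray. At early times $\ell$ and $R$ scale as $a$, and $\sqrt\rho$ as $a^{-2}$, so $\ell R\sqrt\rho$ has a finite non-zero limit. Matching to (\ref{launch}) gives
\begin{equation}
\delta y=-\frac32\,\delta\zeta(z)\,\frac{(\ell R\sqrt\rho)_{\eta\to0}}{\ell R\sqrt\rho}.
\label{amplitude}
\end{equation}

\emph{Late times} -- in the self-similar regime $R\sqrt\rho$ is constant on the boundary of the cone. Let $\xi$ be the fractional distance inside this boundary, so that $\xi\propto\ell z/R$ for small $\xi$. Equations (\ref{kappadef}) and (\ref{amplitude}) give
\begin{equation}
\xi=C_{1}\,z\,e^{\kappa\tau},\qquad \delta y=C_{2}\,e^{(1-\kappa)\tau}\,\delta\zeta(z),
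\label{late}
\end{equation}
where $C_{1}$ and $C_{2}$ are non-zero and independent of $\epsilon$.

The parameter $\theta$ falls as $\epsilon/\eta$ at early times, is $O(\epsilon)$ at intermediate times, and grows as $\epsilon e^{\kappa\tau}$ at late times. The accumulated error is therefore dominated by the two ends. The early error vanishes as $\epsilon\to0$ if we match at $\eta=\sqrt{\epsilon r_{s}}$, which leaves a relative error in (\ref{late}) of the order of the current value of $\theta$. Small changes of gauge across the strip affect $\delta y$ only at this order.

\subsection{Projection onto the growing mode}

In the polar-areal gauge of \cite{KHA,HKA}, the linearised equations about the EC solution take the form
\begin{equation}
M_{0}\,\partial_{\tau}u+M_{1}\,\partial_{\xi}u+M_{2}\,u=0 .
\end{equation}
The vector $u$ contains two fluid and two metric perturbations, and the matrices are analytic in $\xi$. The determinant of $M_{1}$ has a simple zero at the sonic point $\xi=0$, and no other zero between there and the centre. The amplitude of the growing mode is
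\begin{equation}
\delta T=e^{-\lambda\tau}\int d\xi\;\psi^{T}M_{0}\,u,\qquad
\partial_{\xi}\left(\psi^{T}M_{1}\right)=\psi^{T}\left(M_{2}+\lambda M_{0}\right),
\label{projection}
\end{equation}
where $\psi$ is the adjoint eigenfunction. The second equation makes the first independent of $\tau$.

Place the outer boundary of the integral slightly outside the cone. No condition is imposed on $u$ there, because both sound rays leave the domain and the metric is integrated outwards from the centre. The boundary term vanishes for all $u$ only if $\psi=0$ there, and it follows that $\psi=0$ for $\xi<0$.

The point $\xi=0$ is a regular singular point of the adjoint equation, with a residue of rank one. One Frobenius solution has the form $\xi^{b}\left(\psi_{0}+O(\xi)\right)$, where $\psi_{0}$ is the left null vector of $M_{1}(0)$ and so measures the ingoing sound wave. By (\ref{late}), near $\xi=0$ this wave obeys
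\begin{equation}
\left(\partial_{\tau}+\kappa\xi\,\partial_{\xi}\right)\delta y=(1-\kappa)\,\delta y .
\end{equation}
The corresponding adjoint equation is $\partial_{\xi}(\kappa\xi\psi)=(\lambda-1+\kappa)\psi$, which gives
\begin{equation}
b=\frac{\lambda-1}{\kappa}=1.647 .
\label{b}
\end{equation}
The other three solutions are analytic and have $\psi^{T}M_{1}\neq0$ at $\xi=0$, so they cannot be joined to $\psi=0$ outside. A term concentrated at $\xi=0$ would require $b$ to be a negative integer. The adjoint eigenfunction is therefore a multiple of the $\xi^{b}$ solution. The multiple is not zero, since otherwise $\psi$ would vanish throughout the cone.

We now evaluate (\ref{projection}) at the time when the strip has a small fixed fractional width $\theta$. As $\epsilon\to0$ this time tends to infinity, so by assumption (i) the background can be replaced by the EC solution. Inserting (\ref{late}) gives
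\begin{equation}
\delta T\propto e^{\left[-\lambda+1-\kappa+\kappa(b+1)\right]\tau}\int dz\,z^{b}\,\delta\zeta(z)\;\left[1+O(\theta)\right],
\end{equation}
with a non-zero constant of proportionality. The exponent vanishes by (\ref{b}). Letting $\theta\to0$ after $\epsilon\to0$, and comparing with (\ref{kernel}), we find
\begin{equation}
\mathcal{K}(r)\simeq\mathcal{K}_{0}\,(r_{s}-r)^{b},\qquad \mathcal{K}_{0}\neq0 .
\label{kerneledge}
\end{equation}
The error terms are integrals across the strip and are smoother than the leading term. The argument therefore also applies when $f$ is a derivative of a delta function, and (\ref{kerneledge}) may be differentiated. Integrating $\mathcal{K}=-\nabla^{2}W$ twice gives (\ref{edge}) with $q=b+2$.

The exponent has a simple interpretation. The shell reaches the centre when the cone has shrunk to $R\sim\epsilon^{1/\kappa}$, and its amplitude is then $R^{\kappa-1}$. It cannot excite the growing mode any earlier, so it misses a growth factor $R^{-\lambda}$. Its effect is of order $R^{\lambda+\kappa-1}\sim\epsilon^{b+1}$.

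\subsection{The window in Fourier space}

It remains to show that the edge is the only singularity of $W$. Suppose that $\delta\zeta$ is an arbitrary distribution supported in $r<r_{s}$. Apart from gauge terms, its singularities travel along sound rays. The outgoing rays leave the cone before the critical point forms. The ingoing rays reach the centre before the critical point forms, continue as outgoing rays, and also leave. After this the perturbation inside the cone is smooth, so $\delta T$ is finite and depends continuously on $\delta\zeta$. A kernel which can be integrated against every such distribution is smooth. Thus $\mathcal{K}$ and $W$ are smooth functions of $\mathbf{x}$ for $r<r_{s}$.

The large-$k$ behaviour of $\tilde W=4\pi\int dr\,r^{2}Wj_{0}(kr)$ then comes entirely from the end point. Using $\int_{0}^{\infty}dz\,z^{q}e^{-ikz}=\Gamma(q+1)(ik)^{-q-1}$, we obtain
\begin{equation}
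k^{2}\tilde W(k)=-\frac{4\pi r_{s}W_{0}\,\Gamma(q+1)}{k^{q}}\left[\cos\left(kr_{s}-\frac{\pi q}{2}\right)+o(1)\right],\qquad kr_{s}\to\infty,
\label{tail}
\end{equation}
where $\Gamma(q+1)$ is the gamma function.

\section{Primordial black hole abundance}

We now take $\zeta$ to be Gaussian, with a power spectrum $\mathcal{P}(k)$ of amplitude $A$ and fixed shape, and consider the rare-event limit $A\to0$. We impose an ultraviolet cutoff so that the field is smooth, and remove it, where necessary, after taking the limit.

\subsection{Peaks theory, Press-Schechter and the most probable profile}

A profile has statistical weight $e^{-I/2}$, where $I$ is the Gaussian action. For a spherical profile,
\begin{equation}
\zeta(r)=\int\frac{dk}{k}\,Z(k)\,j_{0}(kr),\qquad I=\int\frac{dk}{k}\,\frac{Z^{2}(k)}{\mathcal{P}(k)} .
\end{equation}
The large deviation theorem for Gaussian measures \cite{DS} states that, as $A\to0$, the logarithm of the probability of a set lies asymptotically between $-\frac12\inf I$ taken over its interior and $-\frac12\inf I$ taken over its closure. We apply it to the set of fields which form a PBH in a given region, and make one further assumption.
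\begin{enumerate}
\item[(iii)] The smallest action is attained at a spherical profile $\zeta_{*}$ which satisfies (i) and (ii), and which is unique up to symmetries.
\end{enumerate}
We minimise over all scales, so $\beta$ refers to the scale at which PBH formation is most likely. The two bounds agree, because $T$ changes sign at $\zeta_{*}$, and
\begin{equation}
\ln\beta=-\frac{\nu^{2}}{2}\left[1+o(1)\right],\qquad \nu^{2}=I[\zeta_{*}] .
\label{beta}
\end{equation}
Minimising the action over profiles in this way is the approach of \cite{Escriva26}.

Equation (\ref{window}) reads $\delta T=\int d\ln k\;k^{2}\tilde W\,\delta Z$. The minimum of $I$ on the surface $T=0$ therefore satisfies
\begin{equation}
Z_{*}(k)=\Lambda\,\mathcal{P}(k)\,k^{2}\tilde W(k),
\label{optimal}
\end{equation}
where $\Lambda$ is a Lagrange multiplier and $W$ is the window belonging to $\zeta_{*}$. Define
\begin{equation}
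\sigma^{2}=\int\frac{dk}{k}\,k^{4}\tilde W^{2}(k)\,\mathcal{P}(k),\qquad
\Delta_{c}=-\int d^{3}x\,W\,\nabla^{2}\zeta_{*}.
\label{variance}
\end{equation}
Then $\Delta_{c}=\Lambda\sigma^{2}$ and $I[\zeta_{*}]=\Lambda^{2}\sigma^{2}$, so that
\begin{equation}
\nu=\frac{\Delta_{c}}{\sigma}.
\end{equation}

This is the form of the calculation in YBS, with the common normalisation of $\Delta_{c}$ and $\sigma$ cancelling. A single smoothed Gaussian variable gives the correct exponent, provided that the window is $W$. All of the non-linear dynamics is contained in $W$ and $\Delta_{c}$. Peaks theory and the Press-Schechter approach differ by a power of $\nu$, so they agree at the order of (\ref{beta}). We do not calculate the prefactor.

\subsection{The contribution of each scale}

Add a small amount of power $\delta\mathcal{P}(k)$, in the form of an independent Gaussian field with coefficients $Z_{1}$. To first order, this field changes the action needed to reach $T=0$ by
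\begin{equation}
-2\Lambda\int\frac{dk}{k}\,k^{2}\tilde W Z_{1}+\int\frac{dk}{k}\,\frac{Z_{1}^{2}}{\delta\mathcal{P}} .
\end{equation}
The minimum is at $Z_{1}=\Lambda\,\delta\mathcal{P}\,k^{2}\tilde W$, which gives
\begin{equation}
\delta\ln\beta=\frac{\nu^{2}}{2\sigma^{2}}\int\frac{dk}{k}\,k^{4}\tilde W^{2}(k)\,\delta\mathcal{P}(k)
\label{response}
\end{equation}
at the order of (\ref{beta}). This includes the readjustment of the profile and of its threshold. With (\ref{tail}), the weight of each logarithmic interval is
\begin{equation}
k^{4}\tilde W^{2}\propto
\begin{cases}
O\!\left((kr_{s})^{4}\right), & kr_{s}\to0,\\[1mm]
(kr_{s})^{-7.29}\cos^{2}\left(kr_{s}-\pi q/2\right), & kr_{s}\to\infty .
\end{cases}
\label{weights}
\end{equation}

Table \ref{comparison} compares this with other prescriptions. Each of them, linearised about a threshold profile, has a kernel of the form (\ref{kernel}). A criterion involving the $j$th derivative of $\zeta$ at one radius responds to the mode $j_{0}(kr)$ as $k^{j-1}$. The compaction function, $\frac23[1-(1+r\zeta')^{2}]$, has $j=1$. Its curvature at the maximum, which sets the threshold in \cite{Musco19,EGS,MR}, has $j=3$.

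These fits are accurate for the families of profiles on which they were calibrated. However, none of them can be tangent to the true threshold surface at a profile satisfying (i) and (ii), and they overestimate the effect of a short mode by a factor which grows as $k^{5.65}$. The Gaussian window errs in the opposite direction.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\hline
Prescription & Envelope of $k^{2}\tilde W$ at large $k$\\
\hline
Compaction function, shape-dependent threshold & $k^{2}$\\
Top-hat window, or compaction function with fixed threshold & $k^{0}$\\
Top-hat window with linear transfer function & $k^{-2}$\\
Einstein--Euler equations, equation (\ref{tail}) & $k^{-3.65}$\\
Gaussian window of radius $R$ & $k^{2}e^{-k^{2}R^{2}/2}$\\
\hline
\end{tabular}
\caption{The first-order effect of a short mode of $\zeta$ on the formation criterion.}
\label{comparison}
\end{table}

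Equation (\ref{response}) is the leading term as $A\to0$ at fixed $k$. Effects which are quadratic in the short modes, such as the energy carried by sound waves, enter the prefactor and need not share this damping. Nakama \cite{Nakama} has found numerically that short modes of finite amplitude can assist collapse.

\subsection{Scale invariant power spectrum}

For $\mathcal{P}=A$, the integral (\ref{variance}) converges at both ends without any imposed smoothing. Modes above $k_{UV}$ supply a fraction $O\!\left((k_{UV}r_{s})^{-7.29}\right)$ of the variance. By (\ref{optimal}) and (\ref{tail}), the only non-analytic term that the edge produces in $\zeta_{*}$ as the cutoff is removed is of order $|r-r_{s}|^{q+1}$. The profile thus retains four continuous derivatives, and does not develop a thin shell of large compaction.

By contrast, the variance of the linear compaction function grows as $A\ln k_{UV}$. It is this logarithm which drives the enhanced production of heavy PBHs in \cite{FGGS}. We find that it is absent from the response of every profile which satisfies (i) and (ii). We have not excluded a separate family of rough profiles which form shocks before collapsing and have a smaller action. Assumption (iii) sets that possibility aside, and the threshold of such profiles would have to be found from their own evolution.

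\subsubsection{Constraints on the power spectrum}

Any profile which collapses stably gives an upper bound on $\nu^{2}$, whether or not (iii) holds. The profile $\zeta=\mu e^{-r^{2}/r_{m}^{2}}$ collapses for $\mu>\mu_{c}=0.7958$ \cite{Ning,Musco19}, and has
\begin{equation}
Z(k)=\frac{\mu}{2\sqrt\pi}\,(kr_{m})^{3}e^{-k^{2}r_{m}^{2}/4}.
\end{equation}
For a scale invariant spectrum its action is $2\mu^{2}/(\pi A)$, and so
\begin{equation}
\nu^{2}<\frac{2\mu_{c}^{2}}{\pi A}\simeq\frac{0.403}{A}.
\label{bound}
\end{equation}
The inequality is strict. This $Z(k)$ does not have the tail required by (\ref{optimal}) and (\ref{tail}), so nearby threshold profiles have a smaller action.

YBS have $\nu^{2}=2.53/A$ for their threshold of $0.5$, which is more than six times larger. If we keep their prefactor, the condition $\beta<10^{-20}$ requires $\nu^{2}>97$, and (\ref{bound}) gives
\begin{equation}
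A\ \mbox{below about}\ 0.004,
\end{equation}
compared with their $0.026$. Changing the prefactor by a factor of $10^{3}$ moves this limit by about 15 per cent. Constraints derived for particular windows can be found in \cite{Gow,KS}. The bound (\ref{bound}) uses only a published threshold and involves no window.

\section{Conclusions}

We have shown that, within the standard picture of critical collapse, the window function in the PBH mass fraction is determined by the dynamics. It is the linear response of the threshold to the initial density contrast. Scale invariance of the equations gives the $k^{2}$ damping of long modes found by YBS. Causality confines the window to the past sound cone of the critical point. The critical solution fixes its edge to be $(r_{s}-r)^{q}$, with $q=2+(\lambda-1)/\kappa\simeq3.65$ for every profile. As a result, the effect of sub-horizon power on the exponent of the abundance falls as $k^{-7.29}$.

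We have not calculated $r_{s}$, the interior shape of the window or the prefactor of $\beta$. The first two can be obtained from a numerical threshold solution and one backward integration of the adjoint equations. The main result can be tested with existing spherical codes: adding a sufficiently small ripple $j_{0}(kr)$ to a smooth profile should shift its threshold amplitude in proportion to $k^{-3.65}\cos(kr_{s}-\pi q/2)$ at large $k$.

\appendix
\section{Appendix}

Here we derive equations (\ref{riccati}), (\ref{spacing}) and the value of $\kappa$. Let $K=D_{t}\ln B$, and let $g=D_{r}\ln N=-D_{r}y/3$ be the acceleration of the fluid. The Misner--Sharp mass $m$ is defined by $\Gamma^{2}=1+U^{2}-2m/R$, and the field equations \cite{MS} give
\begin{align}
&D_{t}y=-K-\frac{2U}{R}, && D_{t}U=g\Gamma-\frac{m}{R^{2}}-\frac{4\pi}{3}R\rho, && D_{r}U=K\Gamma,\nonumber\\
&D_{t}\Gamma=gU, && D_{t}m=-\frac{4\pi}{3}R^{2}\rho\,U, && D_{r}m=4\pi R^{2}\rho\,\Gamma .
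\label{ms}
\end{align}
The derivatives satisfy $[D_{t},D_{r}]=gD_{t}-KD_{r}$, and in terms of $Y$ and $J$,
\begin{equation}
D_{t}y=\frac{Y+J}{2},\quad c_{s}D_{r}y=\frac{Y-J}{2},\quad g=-c_{s}\frac{Y-J}{2},\quad K=-\frac{Y+J}{2}-\frac{2U}{R}.
\label{subs}
\end{equation}

The expansion of the fluid is $-D_{t}y$, so the Raychaudhuri equation reads
\begin{equation}
D_{t}^{2}y-c_{s}^{2}D_{r}^{2}y=K^{2}+\frac{2U^{2}}{R^{2}}+8\pi\rho-g^{2}-\frac{2g\Gamma}{R}.
\end{equation}
Adding $c_{s}[D_{t},D_{r}]y$ to both sides turns the left-hand side into $L_{-}Y$, and
\begin{equation}
L_{-}Y=K\left(K-c_{s}D_{r}y\right)+g\left(c_{s}D_{t}y-g\right)-\frac{2g\Gamma}{R}+\frac{2U^{2}}{R^{2}}+8\pi\rho .
\end{equation}
By (\ref{subs}) the two brackets are $-Y-2U/R$ and $c_{s}Y$. Expanding gives (\ref{riccati}).

The label $z$ satisfies $L_{-}z=0$ and $D_{r}z=-1/\ell$. Therefore $L_{-}D_{r}z=[D_{t},D_{r}]z=(c_{s}g-K)D_{r}z$, or $L_{-}\ln\ell=K-c_{s}g$. With (\ref{subs}) this is (\ref{spacing}).

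We now specialise to the boundary of the sound cone in the EC solution, along which $U$, $\Gamma$, $m/R$, $R^{2}\rho$ and $RY$ are constant. The fluid velocity is $V=U/\Gamma$, so $x=U/(c_{s}\Gamma)$. Define
\begin{equation}
\hat Y=\frac{RY}{c_{s}\Gamma},\qquad \hat J=\frac{RJ}{c_{s}\Gamma},\qquad
\hat m=\frac{m}{R\,c_{s}^{2}\Gamma^{2}},\qquad \hat\rho=\frac{4\pi R^{2}\rho}{c_{s}^{2}\Gamma^{2}} .
\end{equation}
Since $L_{-}R=-c_{s}\Gamma(1-x)$ and $\rho\propto R^{-2}$, we have $\hat J=\frac32(1-x)$. Using (\ref{ms}) and (\ref{subs}), the conditions $L_{-}U=0$ and $L_{-}(m/R)=0$ become
\begin{equation}
\hat m+\frac{\hat\rho}{3}=\hat J+2x=\frac{3+x}{2},\qquad
(1-x)\,\hat m=\left(1+\frac{x}{3}\right)\hat\rho .
\end{equation}
Their solution has $\hat\rho=\frac38(1-x)(3+x)$. The left-hand side of (\ref{riccati}) is $(1-x)\hat Y$ in these units, so that equation reduces to
\begin{equation}
\frac{\hat Y^{2}}{3}+(1+3x)\hat Y+\frac34\left(1+2x+5x^{2}\right)=0,
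\qquad
\frac{\hat Y}{3}=-\frac{1+3x}{2}\mp\sqrt{x(1+x)} .
\end{equation}
Equations (\ref{spacing}) and (\ref{kappadef}) give $\kappa(1-x)=-\hat Y/3-2x$, and hence
\begin{equation}
\kappa=\frac12\pm\frac{\sqrt{x(1+x)}}{1-x}.
\end{equation}
For $x=0.19475$ the roots are $1.0990$ and $-0.0990$. The EC flow is subsonic between the centre and the sonic point, so ingoing rays inside the cone move away from its boundary. This selects the positive root, which is (\ref{q}).

Weak discontinuities at a sonic point were studied with an equation of Riccati type by Ori and Piran \cite{OP} and by Harada \cite{Harada}, in their work on the kink instability. Equation (\ref{transport}) gives $R\,\delta Y\propto e^{(1-2\kappa)\tau}$ for such a discontinuity. It decays, in agreement with Harada's finding that the EC solution for radiation is stable against kinks.

\end{document}
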